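\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{ratner}{Ratner's Equidistribution Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Avg}{\mathbb{E}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}

\begin{document}

\title[Linear forms on quadratic surfaces]{A short proof of Sargent's theorem on values of linear forms on quadratic surfaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sargent proved an asymptotic formula for the number of integer points on a rational quadratic surface at which an irrational linear map takes values in a given region. We give a short proof under the same hypotheses. The central step, a moment bound near the cusp, is reduced to the pigeonhole principle and the fact that an integral quadratic form vanishes on short lattice vectors. The only dynamical input is Ratner's equidistribution theorem for a single unipotent orbit.
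\end{abstract}
\maketitle

\section{Introduction.}

Suppose that a polynomial map takes a dense set of values at the integer points of a rational variety. It is then natural to ask how many integer points of norm at most $T$ are sent into a given region. One expects this number to grow like the volume of the corresponding set of real points.

For a linear map on $\Z^d$ this is classical. For an indefinite irrational quadratic form, density is the Oppenheim conjecture, proved by G. Margulis \cite{Mar89}. The asymptotic lower bound is due to S.G. Dani and Margulis \cite{DM93}. The matching upper bound, in signature $(r_1,r_2)$ with $r_1\ge3$ and $r_2\ge1$, is due to A. Eskin, Margulis and S. Mozes \cite{EMM98}. For a quadratic form paired with a linear form, A. Gorodnik \cite{Gor04} studied density, and J. Han, S. Lim and K. Mallahi-Karai \cite{HLM21} studied the counting problem. S. Chow \cite{Cho16} treated linear maps on cubic hypersurfaces in many variables.

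For linear maps on quadratic surfaces both questions were answered by O. Sargent, who proved density in \cite{Sar14a} and the following result in \cite{Sar14b}. Our purpose is to give a simpler proof of it.

\begin{thm}[Sargent]\label{thm:main}
Let $Q$ be a non-degenerate quadratic form on $\R^d$ with rational coefficients, and let $M=(L_1,\dots,L_s):\R^d\to\R^s$ be linear, with $s\ge1$. Assume that:
\begin{enumerate}
\item $d>2s$, and $Q|_{\ker M}$ has rank $d-s$;
\item the signature $(r_1,r_2)$ of $Q|_{\ker M}$ satisfies $r_1\ge3$ and $r_2\ge1$;
\item no form $\alpha_1L_1+\dots+\alpha_sL_s$ with $\alpha\in\R^s\setminus\{0\}$ is rational.
\end{enumerate}
Fix $a\in Q(\Z^d)$ and a norm $\|\cdot\|$ on $\R^d$. Then there is $C_0>0$ such that, for every bounded set $R\subset\R^s$ whose boundary has Lebesgue measure zero,
\[
\lim_{T\to\infty}\frac{\#\{v\in\Z^d: Q(v)=a,\ M(v)\in R,\ \|v\|\le T\}}{T^{d-s-2}}=C_0\Vol(R).
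\]
\end{thm}

\begin{rem}
For a compact region $R$ of positive volume with piecewise smooth boundary, this limit is equivalent to the two-sided inequality in \cite[Theorem 1.1]{Sar14b}. That paper also discusses the signatures $(2,1)$ and $(2,2)$, which lie outside its main theorem and are not considered here.
\end{rem}

\subsection*{Outline of the paper}
We keep the general plan of \cite{EMM98} and \cite{Sar14b}. The count is expressed through averages of an unbounded function on a space of lattices. One proves equidistribution for bounded functions, and passes to the unbounded function by bounding a moment of order $p>1$. These statements are formulated in Section \ref{sec:setup}.

The moment bound is the main difficulty. In \cite{Sar14b} it is obtained from the height function of Y. Benoist and J.-F. Quint \cite{BQ12}. This requires the decomposition of the exterior algebra of $\R^d$ by highest weights, the convexity inequalities of \cite{BQ12}, and the estimates for spherical averages from \cite{EMM98}. In Section \ref{sec:upper} we use instead a sum over short lattice \emph{vectors}. Since $Q$ is rational, differences of these vectors are isotropic, and the pigeonhole principle then shows that the number of terms is small compared with the sum, up to an additive constant. This replaces the whole analysis of sublattices. What remains is one elementary integral in the standard representation.

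In Section \ref{sec:ergodic} we prove equidistribution. We need neither the uniform theorem of Dani and Margulis nor the analysis of intermediate subgroups in \cite{Sar14a}, both of which are used in \cite{Sar14b}. The following is enough.

\begin{ratner}
Let $G$ be the identity component of the real points of a semisimple $\Q$-subgroup of $SL_d$, let $\Gamma=G\cap SL_d(\Z)$, and let $Y$ be a nilpotent matrix in the Lie algebra of $G$. There is a closed connected subgroup $G'\le G$, whose Lie algebra contains $Y$ and is defined over $\Q$, such that $G'\Gamma/\Gamma$ is closed and carries a $G'$-invariant probability measure $\mu'$, and
\[
\lim_{T\to\infty}\frac1T\int_0^T\phi(\exp(tY)\Gamma)\,dt=\int\phi\,d\mu'\qquad\text{for all }\phi\in C_c(G/\Gamma).
\]
\end{ratner}

This is proved in \cite{Rat91}. The rationality of $G'$ is a standard consequence of the Borel density theorem; see \cite[Proposition 3.2]{Sha91}. We quote two further classical facts: $\Gamma$ is a lattice in $G$ \cite{BHC62}, and an indefinite rational quadratic form in at least five variables has a non-trivial integer zero (Meyer's theorem, \cite[Chapter IV]{Ser73}).

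Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}. Section \ref{sec:example}, which is not part of the proof, shows that the condition $d>2s$ cannot be dropped.

\section{Set up.}\label{sec:setup}

\subsection{Notation.}
After multiplying $Q$ and $a$ by a positive integer we may assume that $Q(\Z^d)\subset\Z$. Let $\langle\cdot,\cdot\rangle$ be the symmetric bilinear form with $\langle v,v\rangle=Q(v)$. Orthogonality always refers to this form. Put
\[
W=\ker M,\qquad E=W^\perp,\qquad m=d-s-2=r_1+r_2-2.
\]
The hypothesis $r_1\ge3$ says exactly that $m>r_2$.

By condition (3) the $L_i$ are linearly independent, so $\dim W=d-s$. By condition (1), $\R^d=W\oplus E$, and we write $v=v_W+v_E$ accordingly. We identify $E$ with $\R^s$ by means of $M$, so that $M(v)=v_E$. If $e\in E$ is a rational vector of $\R^d$, then $\langle e,\cdot\rangle$ is a rational form which vanishes on $W$, and is therefore a combination of the $L_i$. Hence condition (3) gives
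\begin{equation}\label{eq:irr}
E\cap\Q^d=\{0\}.
\end{equation}

Let $G$ be the identity component of $SO(Q)$, let $\Gamma=G\cap SL_d(\Z)$, and let $\mu$ be the invariant probability measure on $G/\Gamma$. Let $H\le G$ be the subgroup fixing $E$ pointwise. It preserves $W$.

\subsection{A canonical form.}\label{sub:canonical}
Choose any non-zero isotropic vector $\eta\in W$, and an isotropic $\xi\in W$ with $\langle\xi,\eta\rangle=1$. Let $Z$ be their orthogonal complement in $W$. It has signature $(r_1-1,r_2-1)$, and we identify it with $\R^m$ using a basis in which $Q$ is diagonal with entries $\pm1$. We write $v=(y,z,y',e)$ for $v=y\xi+z+y'\eta+e$, where $z\in Z$ and $e\in E$. Then
\[
y=\langle v,\eta\rangle,\qquad Q(v)=2yy'+Q(z)+Q(e).
\]
The Lebesgue measure $dw=dy\,dz\,dy'$ on $W$ does not depend on these choices, because the Gram determinant of the basis is $\pm1$.

Denote by $|\cdot|$ the Euclidean norms on $W$ and $E$ in these coordinates, and put $|v|=\max(|v_W|,|v_E|)$. For $w=(y,z,y')\in W$, let $\pi(w)\in\R^{r_2}$ consist of $(y-y')/\sqrt2$ and the $r_2-1$ coordinates of $z$ which carry a minus sign in $Q$. Then
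\begin{equation}\label{eq:pi}
|\pi(w)|\le|w|,\qquad |w|^2=Q(w)+2|\pi(w)|^2.
\end{equation}

For $T>0$ and $x\in Z$, define elements of $H$ by
\[
a_Tv=(y/T,\,z,\,Ty',\,e),\qquad
u_xv=\bigl(y,\ z+yx,\ y'-\langle x,z\rangle-\tfrac12yQ(x),\ e\bigr).
\]
They satisfy $u_xu_{x'}=u_{x+x'}$ and $u_xa_T=a_Tu_{x/T}$.

\subsection{Equidistribution of measures.}
For a lattice $\Lambda\subset\R^d$, let $N_r(\Lambda)=\#\{v\in\Lambda:|v|\le r\}$. The next two theorems are proved in Sections \ref{sec:upper} and \ref{sec:ergodic} respectively.

\begin{thm}\label{thm:upper}
Let $1\le p<m/r_2$. Then for all $r,D>0$,
\[
\sup_{T\ge1}\int_{|x|\le D}N_r(a_Tu_x\Z^d)^p\,dx<\infty.
\]
\end{thm}

\begin{thm}\label{thm:ergodic}
Let $\phi$ be a continuous real function on $G/\Gamma$ such that $|\phi(g\Gamma)|\le CN_r(g\Z^d)$ for some $C,r>0$ and all $g\in G$. Then $\phi$ is $\mu$-integrable, and for every $\chi\in C_c(Z)$,
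\begin{equation}\label{eq:equi}
\lim_{T\to\infty}\int_Z\phi(a_Tu_x\Gamma)\chi(x)\,dx=\int_Z\chi\,dx\int_{G/\Gamma}\phi\,d\mu.
\end{equation}
\end{thm}

\section{The upper bound.}\label{sec:upper}

As in \cite{EMM98}, we look for a function which dominates $N_r$ and is contracted by averaging. From \cite{BQ12} we borrow the idea of cutting off the $H$-fixed part of a vector and measuring only the remaining part. Sums of negative powers of the lengths of short vectors have been used to isolate closed orbits \cite{EMM15,MO20,SS22}, with the number of terms controlled by a separate height function. Here Lemma \ref{lem:pigeon} allows the sum to control its own number of terms.

\subsection{Two lemmas about vectors.}
Write $\Avg_x$ for the average over the unit ball $\{x\in Z:|x|\le1\}$. The first lemma is an elementary case of the type of estimate found in \cite[Section 5]{EMM98}.

\begin{lem}\label{lem:vector}
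If $0<\theta<m$, then $\Avg_x|a_Tu_xw|^{-\theta}\to0$ as $T\to\infty$, uniformly over unit vectors $w\in W$.
\end{lem}

\begin{proof}
Choose $\kappa>0$ such that $|u_xw|\ge2\kappa$ whenever $|x|\le1$ and $|w|=1$. Let $w=(y,z,y')$ and $T\ge1$. If $|y|\le\kappa$, then $|a_Tu_xw|\ge\kappa$, since $a_T$ shrinks only the first coordinate. If $|y|>\kappa$, then
\[
|a_Tu_xw|\ge|z+yx|\ge\kappa|x+z/y|.
\]
Since $\dim Z=m$, for $\theta<\theta'<m$ the averages $\Avg_x|a_Tu_xw|^{-\theta'}$ are bounded independently of $T$ and $w$. So the functions $x\mapsto|a_Tu_xw|^{-\theta}$ are uniformly integrable on the unit ball.

By compactness of the sphere, it is now enough to show that they tend to zero almost everywhere along any sequences $T_j\to\infty$ and $w_j\to w$. The polynomial $P_w(x)=y'-\langle x,z\rangle-\frac12yQ(x)$ is non-zero, because $Q|_Z$ is non-degenerate. Off its zero set we have $|a_{T_j}u_xw_j|\ge T_j|P_{w_j}(x)|\to\infty$.
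\end{proof}

Fix $0<\rho\le1$ such that $|Q(v)|<1$ whenever $|v|\le2\rho$. For $0<\epsilon\le\rho$ and a lattice $\Lambda$ in the orbit $H\Z^d$, put
\[
S_\epsilon(\Lambda)=\{v\in\Lambda\setminus\{0\}:|v_W|\le\rho,\ |v_E|\le\epsilon\}.
\]

\begin{lem}\label{lem:pigeon}
There is a constant $C_1$, independent of $\epsilon$ and $\Lambda$, such that $\#S_\epsilon(\Lambda)\le C_1\epsilon^{-r_2}N_\epsilon(\Lambda)$.
\end{lem}

\begin{proof}
If $Q(v)=0$, then \eqref{eq:pi} gives $|v_W|^2=2|\pi(v_W)|^2-Q(v_E)$. Hence there is a constant $C$ such that
\begin{equation}\label{eq:iso}
|v|\le C\max(|\pi(v_W)|,|v_E|)\qquad\text{whenever }Q(v)=0.
\end{equation}
The linear map $v\mapsto(\pi(v_W),v_E)$ sends $S_\epsilon(\Lambda)$ into the product of a ball of radius $\rho$ in $\R^{r_2}$ and a ball of radius $\epsilon$ in $E$. Divide this product into at most $C_1\epsilon^{-r_2}$ cells of diameter at most $\epsilon/C$.

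Let $v,v'\in S_\epsilon(\Lambda)$. Then $Q(v-v')$ is an integer and $|v-v'|\le2\rho$, so $Q(v-v')=0$. If $v$ and $v'$ are sent to the same cell, then \eqref{eq:iso} gives $|v-v'|\le\epsilon$. Thus each cell receives at most $N_\epsilon(\Lambda)$ vectors.
\end{proof}

\subsection{A function on lattices.}
Given $1\le p<m/r_2$, choose $\delta$ with $r_2<\delta<m/p$. For $\Lambda\in H\Z^d$, define
\[
\Psi_\epsilon(\Lambda)=\sum_{v\in S_\epsilon(\Lambda)}|v_W|^{-\delta}.
\]
As $h$ ranges over a compact subset of $H$, only finitely many integer vectors contribute to $\Psi_\epsilon(h\Z^d)$, and by \eqref{eq:irr} each has non-zero component in $W$. So $h\mapsto\Psi_\epsilon(h\Z^d)$ is finite and locally bounded. Every non-zero $v\in\Lambda$ with $|v|\le\epsilon$ contributes at least $\epsilon^{-\delta}$ to the sum, and therefore
\begin{equation}\label{eq:dominate}
N_\epsilon(\Lambda)\le1+\epsilon^\delta\Psi_\epsilon(\Lambda).
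\end{equation}

\begin{lem}\label{lem:contract}
There exist $\tau\ge2$, $\epsilon\in(0,\rho]$ and $b>0$ such that, for all $\Lambda\in H\Z^d$,
\[
\bigl(\Avg_x\Psi_\epsilon(a_\tau u_x\Lambda)^p\bigr)^{1/p}\le\tfrac12\Psi_\epsilon(\Lambda)+b.
\]
\end{lem}

\begin{proof}
Since $p\delta<m$, Lemma \ref{lem:vector} provides $\tau\ge2$ such that
\begin{equation}\label{eq:quarter}
\bigl(\Avg_x|a_\tau u_xw|^{-p\delta}\bigr)^{1/p}\le\tfrac14|w|^{-\delta}\qquad\text{for all }w\in W\setminus\{0\}.
\end{equation}
Let $h=a_\tau u_x$ with $|x|\le1$. There is a constant $C_2$, independent of $x$ and $\epsilon$, such that $|hw|^{-\delta}\le C_2$ for all $w\in W$ with $|w|>\rho$. If $hv\in S_\epsilon(h\Lambda)$ but $v\notin S_\epsilon(\Lambda)$, then $|v_W|>\rho$, because $h$ fixes $v_E$. Hence
\[
\Psi_\epsilon(h\Lambda)\le\sum_{v\in S_\epsilon(\Lambda)}|hv_W|^{-\delta}+C_2\,\#S_\epsilon(h\Lambda).
\]
By Lemma \ref{lem:pigeon} and \eqref{eq:dominate}, the last term is at most
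\[
C_1C_2\epsilon^{-r_2}+C_1C_2\epsilon^{\delta-r_2}\Psi_\epsilon(h\Lambda).
\]
Since $\delta>r_2$, we can fix $\epsilon$ with $C_1C_2\epsilon^{\delta-r_2}\le\frac12$. Rearranging, with $b=2C_1C_2\epsilon^{-r_2}$, we get
\[
\Psi_\epsilon(h\Lambda)\le2\sum_{v\in S_\epsilon(\Lambda)}|hv_W|^{-\delta}+b.
\]
Now take $L^p$ norms in $x$, and apply Minkowski's inequality and \eqref{eq:quarter}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Take $\tau,\epsilon,b$ from Lemma \ref{lem:contract}. For $j\ge0$, let
\[
B_j=\{x\in Z:|x|\le D+2\tau^{-j}\},\qquad I_j=\Bigl(\int_{B_j}\Psi_\epsilon(a_{\tau^j}u_x\Z^d)^p\,dx\Bigr)^{1/p}.
\]
If $|x'|\le1$, then $B_{j+1}\subset B_j+\tau^{-j}x'$ and $a_{\tau^{j+1}}u_{x+\tau^{-j}x'}=a_\tau u_{x'}a_{\tau^j}u_x$. Thus
\[
I_{j+1}^p\le\int_{B_j}\Psi_\epsilon(a_\tau u_{x'}a_{\tau^j}u_x\Z^d)^p\,dx.
\]
Averaging over $x'$ and applying Lemma \ref{lem:contract} gives $I_{j+1}\le\frac12I_j+b\Vol(B_0)^{1/p}$. As $I_0$ is finite, the sequence $I_j$ is bounded.

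Finally, cover the ball $|v|\le\tau r$ by finitely many sets of diameter at most $\epsilon$, say $C_3$ of them. Each contains at most $N_\epsilon(\Lambda)$ points of any lattice $\Lambda$. So for $\tau^j\le T<\tau^{j+1}$, by \eqref{eq:dominate},
\[
N_r(a_Tu_x\Z^d)\le N_{\tau r}(a_{\tau^j}u_x\Z^d)\le C_3\bigl(1+\Psi_\epsilon(a_{\tau^j}u_x\Z^d)\bigr).
\]
The theorem follows from the bound on $I_j$.
\end{proof}

\section{Ergodic Theorems.}\label{sec:ergodic}

Identify the Lie algebra $\fg$ of $G$ with $\bigwedge^2\R^d$ by
\[
(v\wedge v')w=\langle v',w\rangle v-\langle v,w\rangle v'.
\]
The adjoint action is then the natural one, and $H$ has Lie algebra $\fh=\bigwedge^2W$. We have $u_x=\exp(x\wedge\eta)$ and $a_T=\exp((\log T)\,\eta\wedge\xi)$. Fix $\zeta\in Z$ with $Q(\zeta)=2$. For $v,v'\perp\zeta$ one has $[\zeta\wedge v,\zeta\wedge v']=-2\,v\wedge v'$, and consequently
\begin{equation}\label{eq:generate}
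\zeta\wedge W\text{ generates }\fh,\qquad\zeta\wedge\R^d\text{ generates }\fg.
\end{equation}

The next lemma is the only place where $d>2s$ is used. The Galois argument in its first half is Sargent's \cite[Lemma 3.7]{Sar14a}.

\begin{lem}\label{lem:algebra}
If a Lie subalgebra $\fl\subset\fg$ is defined over $\Q$ and contains $\fh$, then $\fl=\fg$.
\end{lem}

\begin{proof}
The algebra $\fh$ annihilates $E_\C$ and acts irreducibly on $W_\C$. So an $\fh$-invariant subspace of $\C^d$ either lies in $E_\C$ or contains $W_\C$. Let $U\subset\C^d$ be the smallest $\fl$-invariant subspace containing $W_\C$. For any field automorphism $\sigma$ of $\C$, the subspace $\sigma U$ is $\fl$-invariant and has dimension at least $d-s>s$. It therefore contains $W_\C$, hence contains $U$, and so equals $U$. Thus the reduced echelon basis of $U$ is fixed by every $\sigma$, which means that $U$ is defined over $\Q$. Then $U^\perp\subset E_\C$ is also defined over $\Q$, and \eqref{eq:irr} forces $U=\C^d$.

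As an $\fh$-module, $\fg=\fh\oplus(W\wedge E)\oplus\bigwedge^2E$. The second summand is a sum of copies of the absolutely irreducible module $W$, and the third is trivial. By Schur's lemma,
\[
\fl=\fh\oplus(W\wedge E_1)\oplus\fl_0
\]
for some subspaces $E_1\subset E$ and $\fl_0\subset\bigwedge^2E$. For $A\in\fl_0$, $w\in W$ and $e\in E_1$ we have $w\wedge Ae=[A,w\wedge e]\in\fl$, so $\fl_0$ preserves $E_1$. Hence $W\oplus E_1$ is $\fl$-invariant, and the first paragraph gives $E_1=E$. Now $\fl\supset\zeta\wedge\R^d$, and \eqref{eq:generate} applies.
\end{proof}

Consider the unipotent one-parameter group $n_t=\exp(t\,\xi\wedge\zeta)$.

\begin{lem}\label{lem:generic}
For almost every $x\in Z$ and every $\phi\in C_c(G/\Gamma)$,
\[
\lim_{T\to\infty}\frac1T\int_0^T\phi(n_tu_x\Gamma)\,dt=\int\phi\,d\mu.
\]
\end{lem}

\begin{proof}
We have $n_tu_x=u_x\exp(tY_x)$, where $Y_x=u_{-x}\xi\wedge u_{-x}\zeta$. By Ratner's theorem and the invariance of $\mu$, the conclusion holds unless $Y_x$ lies in a proper subalgebra $\fl\subset\fg$ defined over $\Q$. There are countably many such $\fl$, and the condition $Y_x\in\fl$ is polynomial in $x$. So it suffices to show that no such $\fl$ contains every $Y_x$.

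For $x\in Z\cap\zeta^\perp$ we have $Y_x=(\xi-x-\frac12Q(x)\eta)\wedge\zeta$. These elements span $W\wedge\zeta$, because $Z\cap\zeta^\perp$ is non-degenerate of dimension $m-1\ge1$. If they all lie in $\fl$, then $\fl\supset\fh$ by \eqref{eq:generate}, and $\fl=\fg$ by Lemma \ref{lem:algebra}.
\end{proof}

We pass from $n_t$ to $a_T$ by a variant of the device used in \cite[Theorem 4.4]{EMM98}. For general results of this kind, see \cite{Sha96}.

\begin{lem}\label{lem:compact}
The limit \eqref{eq:equi} holds for all $\phi\in C_c(G/\Gamma)$ and $\chi\in C_c(Z)$.
\end{lem}

\begin{proof}
The elements $\zeta\wedge\eta$, $2\eta\wedge\xi$, $\xi\wedge\zeta$ form an $\mathfrak{sl}_2$-triple. The corresponding homomorphism $SL_2(\R)\to G$ turns the identity
\[
\begin{pmatrix}t&0\\0&1/t\end{pmatrix}\begin{pmatrix}1&1/t\\0&1\end{pmatrix}
=\begin{pmatrix}0&1\\-1&1/t\end{pmatrix}\begin{pmatrix}1&0\\t&1\end{pmatrix}
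\]
into $a_{t^2}u_{\zeta/t}=g_tn_t$, where $g_t$ converges to some $g_\infty\in G$ as $t\to\infty$. Let $J(t)=\int\phi(a_{t^2}u_x\Gamma)\chi(x)\,dx$, and let $\ell$ be the right-hand side of \eqref{eq:equi}. Replacing $x$ by $x+\zeta/t$ and using the uniform continuity of $\phi$ and $\chi$, we find
\[
J(t)=\int\phi(g_\infty n_tu_x\Gamma)\chi(x)\,dx+o(1).
\]
Lemma \ref{lem:generic} and dominated convergence give $\frac1T\int_0^TJ(t)\,dt\to\ell$. Hence, for each $\kappa>0$, the mean of $J$ over $[T,(1+\kappa)T]$ also tends to $\ell$. By the uniform continuity of $\phi$, the oscillation of $J$ on this interval tends to zero with $\kappa$, uniformly in $T$. Therefore $J(T)\to\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ergodic}]
We may assume that $\phi,\chi\ge0$ and $\int\chi=1$. Let $\mu_T$ be the image of $\chi(x)\,dx$ under $x\mapsto a_Tu_x\Gamma$. Since $\mu_T$ and $\mu$ are probability measures, the convergence in Lemma \ref{lem:compact} extends to bounded continuous functions, and in particular to $\phi_k=\min(\phi,k)$.

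As $m>r_2$, Theorem \ref{thm:upper} gives $p>1$ and $C$ with $\int\phi^p\,d\mu_T\le C$ for all $T\ge1$. It follows that $\int\phi_k\,d\mu\le C^{1/p}$ for every $k$, so $\phi$ is integrable. Moreover $0\le\phi-\phi_k\le k^{1-p}\phi^p$, whence
\[
\int\phi_k\,d\mu\le\liminf_{T\to\infty}\int\phi\,d\mu_T\le\limsup_{T\to\infty}\int\phi\,d\mu_T\le\int\phi_k\,d\mu+Ck^{1-p}.
\]
Let $k\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}.}\label{sec:proof}

\subsection{Invariant measures.}
Let $X=\{v\in\R^d\setminus\{0\}:Q(v)=a\}$ and $X_\Z=X\cap\Z^d$. Let $\omega=dw\,de/dQ$ be the Leray measure on $X$, that is, Lebesgue measure disintegrated along the level sets of $Q$. Likewise, let $\lambda=dw/dQ$ be the Leray measure on the cone $\{w\in W\setminus\{0\}:Q(w)=0\}$. Neither depends on the choices made in Section \ref{sub:canonical}. Where $y>0$ we can solve for $y'$, and we obtain
\[
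d\omega=\frac{dy\,dz\,de}{2y},\qquad d\lambda=\frac{dy\,dz}{2y}.
\]
For $f\in C_c(X)$, the function
\[
F_f(g\Gamma)=\sum_{v\in X_\Z}f(gv)
\]
satisfies the hypotheses of Theorem \ref{thm:ergodic}. We find its mean by the usual uniqueness argument for formulas of Siegel type (compare \cite{Vee98}).

\begin{lem}\label{lem:siegel}
There is $c>0$ such that $\int F_f\,d\mu=c\int f\,d\omega$ for all $f\in C_c(X)$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:ergodic}, the positive functional $f\mapsto\int F_f\,d\mu$ is finite, so it is a Radon measure on $X$. Like $\omega$, it is invariant under $G$ and under $v\mapsto-v$. Since $\fg v=v^\perp$ for $v\ne0$, the $G$-orbits in $X$ are open, and so they are its connected components. The quadric $X$ is either connected or has two components exchanged by $v\mapsto-v$. Thus $\{\pm1\}G$ acts transitively on $X$, and our measure equals $c\,\omega$ for some $c\ge0$.

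The set $X_\Z$ is non-empty: this is assumed if $a\ne0$, and follows from Meyer's theorem if $a=0$, since $d\ge s+4\ge5$. So for a suitable $f\ge0$, the continuous function $F_f\ge0$ is positive at the identity coset. Hence $c>0$.
\end{proof}

\subsection{Counting.}
The next lemma plays the part of the approximation argument in \cite[Section 3]{EMM98}. Because $u_x$ translates the coordinate $z$, the integral involved is computed by a linear substitution.

\begin{lem}\label{lem:count}
For every $\psi\in C_c((W\setminus\{0\})\times E)$,
\[
\lim_{T\to\infty}T^{-m}\sum_{v\in X_\Z}\psi(v_W/T,v_E)=c\iint\psi(w,e)\,d\lambda(w)\,de.
\]
\end{lem}

\begin{proof}
The isotropic vectors $\eta\in W$ span $W$, so the half-spaces $\langle w,\eta\rangle>0$ cover $W\setminus\{0\}$. The choice of $\eta$ in Section \ref{sub:canonical} was arbitrary, and $c$ and $\lambda$ do not depend on it. By a partition of unity we may therefore assume that $\psi$ is supported where $y>0$.

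On this half-space take $y$, $x=-z/y$ and $Q(w)$ as coordinates. Then $d\lambda=\frac12y^{m-1}dy\,dx$. For $v=(y,z,y',e)\in X$, the point $v_W/T$ has coordinates $y/T$, $-z/y$ and $(a-Q(e))/T^2$. The last of these tends to zero uniformly for bounded $e$. So it suffices to prove that the measures
\[
T^{-m}\sum_{v\in X_\Z,\ y>0}\delta_{(y/T,\,-z/y,\,e)}\qquad\text{on }(0,\infty)\times Z\times E
\]
converge vaguely to $\frac c2y^{m-1}dy\,dx\,de$. This can be tested on products. Fix a non-negative $\varphi\in C_c((0,\infty)\times E)$. We must show that, for $\chi\in C_c(Z)$,
\begin{equation}\label{eq:product}
\Sigma_T(\chi):=T^{-m}\sum_{v\in X_\Z,\ y>0}\varphi(y/T,e)\chi(-z/y)\longrightarrow\frac c2\int\chi\,dx\iint\varphi(y,e)y^{m-1}\,dy\,de.
\end{equation}

Choose $\beta\in C_c(Z)$ with $\beta\ge0$ and $\int\beta=1$. Define $f$ on $X$ by $f(v)=y^m\varphi(y,e)\beta(z)$ for $y>0$, and by zero elsewhere. It has compact support, because $y'$ is a continuous function of $(y,z,e)$ on $X\cap\{y>0\}$. For $y>0$ we have
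\[
f(a_Tu_xv)=(y/T)^m\varphi(y/T,e)\beta(z+yx).
\]
The substitution $z'=z+yx$ therefore gives
\[
\Sigma_T^*(\chi):=\int F_f(a_Tu_x\Gamma)\chi(x)\,dx
=T^{-m}\sum_{v\in X_\Z,\ y>0}\varphi(y/T,e)\int\chi\Bigl(\frac{z'-z}{y}\Bigr)\beta(z')\,dz'.
\]
By Theorem \ref{thm:ergodic} and Lemma \ref{lem:siegel}, $\Sigma_T^*(\chi)$ converges to the right-hand side of \eqref{eq:product}.

In each non-zero term, the last integral is an average of $\chi$ over points within $O(1/T)$ of $-z/y$. Let $\chi_1\in C_c(Z)$ be non-negative and equal to $1$ on a neighbourhood of the support of $\chi$. For any $\kappa>0$ and all large $T$, the uniform continuity of $\chi$ gives, term by term,
\[
\Sigma_T^*(\chi-\kappa\chi_1)\le\Sigma_T(\chi)\le\Sigma_T^*(\chi+\kappa\chi_1).
\]
Letting $T\to\infty$ and then $\kappa\to0$ proves \eqref{eq:product}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The non-zero Radon measure $\lambda$ on $W\setminus\{0\}$ satisfies $\lambda(tA)=t^m\lambda(A)$ for $t>0$. Hence spheres are $\lambda$-null, and
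\[
C_0=c\,\lambda(\{w:0<\|w\|\le1\})
\]
is finite and positive. Put
\[
\mathcal N(T)=\#\{v\in X_\Z:v_E\in R,\ \|v_W\|\le T\},\qquad
\mathcal D(T)=T^{-m}\bigl(\mathcal N(T)-\mathcal N(T/2)\bigr).
\]
The set $\{\frac12<\|w\|\le1\}\times R$ is relatively compact in $(W\setminus\{0\})\times E$, and its boundary is null for $d\lambda\,de$. So Lemma \ref{lem:count} implies that $\mathcal D(T)\to(1-2^{-m})C_0\Vol(R)$.

The function $\mathcal N$ is finite and non-decreasing, and by \eqref{eq:irr} it vanishes for small $T$. Thus $\mathcal D$ is bounded on $(0,\infty)$, and by dominated convergence
\[
T^{-m}\mathcal N(T)=\sum_{j\ge0}2^{-jm}\mathcal D(2^{-j}T)\longrightarrow C_0\Vol(R).
\]
Finally, there is a constant $C$ such that $\|v-v_W\|\le C$ whenever $M(v)\in R$. The number of points counted in Theorem \ref{thm:main} therefore lies between $\mathcal N(T-C)$ and $\mathcal N(T+C)+1$, and the theorem follows.
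\end{proof}

\section{A counterexample.}\label{sec:example}

A remark in the arXiv version of \cite{Sar14a} suggests that the inequality $d>2s$ may be unnecessary. The standard restriction of scalars construction shows that Theorem \ref{thm:main}, and even density, can fail when $d=2s$.

Let $q(x)=x_1^2+x_2^2+x_3^2-x_4^2$. For $v=(v',v'')\in\R^4\times\R^4$, put
\[
Q(v)=q(v')+2q(v''),\qquad M(v)=v'+\sqrt2\,v''.
\]
On $\ker M$ we have $Q(v)=4q(v'')$, which has signature $(3,1)$. A non-trivial combination of the components of $M$ has coefficient vector $(\alpha,\sqrt2\,\alpha)$, so it is not rational. Thus all the hypotheses hold except that $d=2s=8$. However, if $v\in\Z^8$ and $Q(v)=a$, then $q(M(v))\in a+2\sqrt2\,\Z$. The values $M(v)$ therefore miss a non-empty open subset of $\R^4$.

\end{document}
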